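# The Birman–Hilden property for fully ramified covers: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin, Hidalgo, Jiménez Rolland, Morales and Quispe state that every fully ramified branched cover $S\to X$ has the Birman–Hilden property, provided $S$ has infinite type or negative Euler characteristic. We show that this is false, even for unbranched covers of the closed surface of genus two. Under the same hypotheses on the cover, we prove a corrected statement: a fibre-preserving homeomorphism is isotopic to the identity through fibre-preserving homeomorphisms if and only if it is *boundedly* homotopic to the identity. Boundedness is automatic for finite-sheeted covers and for regular covers, so these do have the property. One short argument treats all degrees and all surfaces, of finite or infinite type, orientable or not.

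## 1. Introduction

Surfaces are connected and second countable, and have no boundary unless we say otherwise. A map $p\colon S\to X$ is a *fully ramified branched cover* if there is a closed discrete set $B\subset X$, possibly empty, such that:

- $p$ is a covering over $M=X\setminus B$;
- each point of $B$ has a disc neighbourhood whose preimage is a disjoint union of discs, on each of which $p$ has the form $z\mapsto z^m$ with $m\ge2$.

The degree may be infinite. Our standing hypothesis is that of [CHJMQ]:

> **(H)** $p\colon S\to X$ is a fully ramified branched cover, and $S$ has infinite type or negative Euler characteristic.

A homeomorphism $F$ of $S$ is *fibre-preserving* if $pF=fp$ for a homeomorphism $f$ of $X$. Necessarily $f(B)=B$. A *fibre isotopy* is an isotopy through such homeomorphisms. The cover has the *Birman–Hilden property* if every fibre-preserving homeomorphism isotopic to the identity is fibre isotopic to the identity.

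### Previous results

For finite-sheeted covers of finite-type surfaces satisfying (H), the property is due to:

- Birman and Hilden [BH], for regular covers that are unbranched or solvable;
- Maclachlan and Harvey [MH], for regular covers;
- Aramayona, Leininger and Souto [ALS], for unbranched covers;
- Winarski [Wi], for fully ramified covers, with the closed non-orientable case due to Atalan and Medetogullari [AM].

The survey [MW] explains the known proofs. Dey, Dhanwani, Patil and Rajeevsarathy treated certain infinite cyclic covers, and the argument of Birman and Hilden extends to regular unbranched covers of non-compact surfaces; see [CHJMQ, §§1.1 and 4.1].

Theorem 1 of [CHJMQ] asserts that (H) alone implies the Birman–Hilden property.

### New results

That assertion cannot be proved as stated, because it is false. So is the unbranched case of [CHJMQ, Corollary 2].

**Theorem 1.** *There is an unbranched cover of the closed orientable surface of genus two by a once-punctured torus that does not have the Birman–Hilden property. There are also counterexamples satisfying* (H) *in which $S$ and $X$ have infinite type, and counterexamples with $B\neq\emptyset$.*

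The isotopy in this example pushes Dehn twists off to infinity. The following condition rules that out.

**Definition.** A homotopy $(H_t)$ from $\mathrm{id}_S$ to $F$ is *bounded* if there are a point $x\in M$ and a finite set $W$ of paths in $M$ with this property: for every $s\in p^{-1}(x)$, the track $t\mapsto H_t(s)$ is homotopic in $S$, rel endpoints, to a lift of a member of $W$.

The homotopy need not respect the fibres or the set $p^{-1}(B)$.

**Theorem 2.** *Assume* (H). *A fibre-preserving homeomorphism of $S$ is fibre isotopic to the identity if and only if it is homotopic to the identity by a bounded homotopy.*

Theorem 2 applies to every cover considered in [CHJMQ], and the condition it adds is necessary.

**Corollary 3.** *Assume* (H), *and suppose that the deck group of $p$ has finitely many orbits on $p^{-1}(x)$ for some $x\in M$. Then $p$ has the Birman–Hilden property. In particular, this holds if $p$ is finite-sheeted, and it holds if $p$ is regular of any degree.*

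Corollary 3 contains the earlier results listed above, for surfaces without boundary. It also supplies every instance of the Birman–Hilden property used in the applications in [CHJMQ]. Those concern geometrically characteristic covers, which are regular because inner automorphisms are induced by point-pushing.

### The method

Simple closed geodesics of $M$ that cross lift to lines in the universal cover of $S$, and two such lines meet at most once (Lemma 5). Counting lines shows that $f$ cannot create crossings (Lemma 6). Hence $f$ is isotopic to an isometry (Lemma 7). After this isotopy $F$ is conformal and homotopic to the identity, so it is the identity.

The count replaces the analysis of branched covers by annuli and strips, which [CHJMQ] carries out with Schottky doubles and Brody's theorem. Producing an isometry directly removes Nielsen realization and the finite- and infinite-type Alexander methods. We also do not use Teichmüller's theorems, on which the finite-type proof of [MH], as extended in [MW], rests. Besides elementary surface theory, we use only uniformization and the three classical facts in §3.2.

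Three ideas are borrowed. That full ramification prevents new bigons is Winarski's observation [Wi, Lemma 1]; see also [FM, §9.4]. The use of trivial centralizers for regular covers goes back to [BH]. Bounded homotopies play an analogous role for quasiconformal maps in [EM].

## 2. Proof of Theorem 1

Write the closed orientable surface $X$ of genus two as a union of two one-holed tori $Y$ and $Y'$. Let $f$ be a Dehn twist, supported in the interior of $Y'$, about a non-separating curve.

Let $p\colon S\to X$ be the cover corresponding to $\pi_1Y<\pi_1X$. Then $Y$ lifts homeomorphically to a subsurface $Y_0$, and
$$S=Y_0\cup\bigl(S^1\times[0,\infty)\bigr).$$
Indeed, for a hyperbolic metric on $X$ with $\partial Y$ geodesic, $Y_0$ is the convex core of $S$ and the rest is a funnel. Thus $S$ is homeomorphic to a once-punctured torus, $\chi(S)=-1$, and (H) holds.

The maps $f^{\pm1}$ fix $Y$ pointwise, so they lift to mutually inverse maps $F^{\pm1}$ fixing $Y_0$ pointwise. The homeomorphism $F$ is fibre-preserving.

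*$F$ is isotopic to the identity.* For $r\ge0$ let $\tau_r(z,y)=(z,y+r)$ on the funnel. Define
$$F_r=\begin{cases}\tau_rF\tau_r^{-1}&\text{on }S^1\times[r,\infty),\\ \mathrm{id}&\text{elsewhere,}\end{cases}\qquad F_\infty=\mathrm{id}.$$
Every compact set is fixed pointwise by $F_r$ for all large $r$. So $(F_r)_{r\in[0,\infty]}$ is an isotopy from $F$ to the identity.

*$F$ is not fibre isotopic to the identity.* A fibre isotopy would descend to an isotopy from $f$ to $\mathrm{id}_X$. But $f$ acts non-trivially on $H_1(X;\mathbb Z)$.

For infinite type, give $Y'$ infinite genus and repeat the construction. Then pass to the cover $S'\to S$ corresponding to the commutator subgroup of $\pi_1S$, which is infinitely generated. The isotopy above lifts to an isotopy between $\mathrm{id}_{S'}$ and a homeomorphism covering $f$. So $S'\to X$ is a counterexample.

For a branched example, slit two copies of $X$ along an arc disjoint from $Y$ and from the support of $f$, and glue them crosswise. This gives a branched double cover $X'\to X$. The twist $f$ lifts to a map $f'$ that fixes a copy of $Y$ pointwise. Apply the construction to $X'$ and $f'$. The composite $S\to X'\to X$ is fully ramified, and again a lift of $f$ is isotopic to the identity. ∎

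**Where the argument of [CHJMQ] fails.** Section 4 of that paper infers that if the preimages of two curves are isotopic and intersect, then they bound a bigon. This fails for non-compact preimages. In our example, take a simple closed geodesic $\gamma\subset Y'$ that meets the twisting curve once. It crosses the geodesic homotopic to $f(\gamma)$. The preimages of these two geodesics are ambient isotopic in $S$ and intersect. Being geodesic, they bound no bigon.

## 3. Preparations

From now on assume (H). Let $U$ be the universal cover of $S$, with deck group $\Pi$. The composite $q\colon U\to X$ is again fully ramified.

By (H), $U$ is a plane and $\Pi$ contains a free group of rank two. The group $\pi_1M$ also contains one, because $\pi_1(p^{-1}M)$ surjects onto $\Pi$ and injects into $\pi_1M$.

### 3.1. A metric on $M$

Cut $M$ into pairs of pants along a locally finite family of disjoint simple closed curves, the *cuffs*. Cuffs may be one-sided, and each hole of a pair of pants is a boundary circle or a puncture. This standard decomposition comes from applying the classification of compact surfaces to an exhaustion of $M$.

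For a cuff $\gamma$, remove all the other cuffs and let $Z_\gamma$ be the component containing $\gamma$. Whenever $Z_\gamma$ is a one-holed Klein bottle, replace $\gamma$ by two disjoint one-sided curves in $Z_\gamma$. After this:

- if $\gamma$ is two-sided, $Z_\gamma$ is a one-holed torus or a four-holed sphere;
- if $\gamma$ is one-sided, $Z_\gamma$ is a two-holed projective plane.

Give each pair of pants the hyperbolic metric with cusps at its punctures and geodesic boundary circles of length $1$. Glue by isometries, using the antipodal map for a one-sided cuff. There are only finitely many isometry types of pieces, so the resulting metric on $M$ is complete. Every puncture of $M$, and in particular every point of $B$, is a cusp.

Below, a *geodesic* means an unoriented simple closed geodesic. Two geodesics *cross* if they are distinct and intersect. We use three familiar properties of these pieces:

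- a geodesic that crosses no cuff is a cuff;
- each $Z_\gamma$ contains a geodesic crossing $\gamma$;
- if $\gamma$ is two-sided, any two distinct geodesics in $Z_\gamma$ cross.

### 3.2. Three classical facts

**(F1) Straightening** ([Ep]; [FM, §1.2]). If $f$ is a homeomorphism of $M$ and $\alpha$ is a geodesic, then $f(\alpha)$ is homotopic to a unique geodesic $f_*\alpha$. Given finitely many disjoint geodesics $\alpha_i$, one can isotope $f$ so that $f(\alpha_i)=f_*\alpha_i$ for all $i$.

**(F2) Baer–Epstein** ([Ep]; [CC, Corollaries 4.2 and 5.2]). Homotopic homeomorphisms of $M$ are isotopic.

**(F3) Fricke–Klein** ([Lu]; compare [FM, §10.7]). Let $Z$ be a hyperbolic pair of pants, one-holed torus or four-holed sphere, each hole being a cusp or a geodesic boundary circle. A homeomorphism of $Z$ whose action on simple closed geodesics, boundary included, preserves lengths is homotopic to an isometry.

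### 3.3. Rigidity

**Lemma 4.**

(a) *Let $G$ be a discrete group of isometries of $\mathbb H^2$ containing a free group of rank two. An isometry that commutes with every element of $G$ is the identity.*

(b) *A homeomorphism of $U$ that commutes with every element of $\Pi$ and covers an isometry of $M$ is the identity.*

*Proof.* (a) The isometry fixes the attracting fixed point of every hyperbolic element of $G$. There are infinitely many such points, and an isometry fixing three ideal points is trivial.

(b) Cusps are conformally punctured discs. So the conformal structure of $M$ extends to $X$ and pulls back to $U$. By removability of singularities, the given homeomorphism and all elements of $\Pi$ are conformal or anticonformal. Since $\Pi$ acts properly discontinuously and contains a free group of rank two, uniformization identifies $U$ with the disc. Apply (a) to its Poincaré metric. ∎

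### 3.4. The lift $\Phi$

Let $F$ be a fibre-preserving homeomorphism covering $f$, with a homotopy from $\mathrm{id}_S$ to $F$. Lift the homotopy to $U$, starting at the identity. It ends at a lift $\Phi$ of $F$. This is a homeomorphism that commutes with $\Pi$ and satisfies $q\Phi=fq$.

The homotopy is bounded exactly when, for some $x\in M$ and some finite set $W$ of paths in $M$,

$$\text{every }u\in q^{-1}(x)\text{ is joined to }\Phi(u)\text{ by a lift of a member of }W.\tag{$*$}$$

If $(*)$ holds at $x$, it holds at any $y\in M$. To see this, take a path $\sigma$ in $M$ from $y$ to $x$, and replace each $w\in W$ by $\sigma\cdot w\cdot f(\sigma)^{-1}$.

An isotopy $(f_t)$ of $f|_M$ extends over the punctures $B$. It lifts to a fibre isotopy of $F$ and to an isotopy of $\Phi$. Throughout, $\Phi$ continues to commute with $\Pi$. Condition $(*)$ also persists: append the path $t\mapsto f_t(x)$ to each member of $W$. **We may therefore change $f$ freely by isotopies of $M$.**

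## 4. Proof of Theorem 2

**Lemma 5.** *Let $\alpha$ and $\beta$ be geodesics that cross. Then all components of $A=q^{-1}(\alpha)$ and $A'=q^{-1}(\beta)$ are properly embedded lines, and a component of $A$ meets a component of $A'$ at most once.*

*Proof.* The sets $A$ and $A'$ are transverse, properly embedded $1$-manifolds in the plane $U$, and every component of either meets the other. A *bigon* is a closed disc bounded by an arc of $A$ and an arc of $A'$.

Two components that meet twice give a bigon. A circle component encloses a bigon, since an arc of the other family that enters its disc must leave again. So it suffices to show that there are no bigons.

Suppose there is one. By local finiteness there is a bigon $D$ that is minimal under inclusion. Its interior misses $A\cup A'$, because a circle inside $D$, or an arc across $D$, would give a smaller bigon. Hence $q$ maps the interior of $D$ onto a component $Q$ of $X\setminus(\alpha\cup\beta)$, as a branched cover of some degree $d$.

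Count corners, that is, quadrants at crossing points. Each corner of $Q$ lifts to exactly $d$ corners of $D$, so
$$2=d\cdot\#\{\text{corners of }Q\}.$$
The sides of $Q$ alternate between $\alpha$ and $\beta$, so $Q$ has an even number of corners. Therefore $d=1$.

Since $q$ is fully ramified, it follows that $D$ misses $q^{-1}(B)$. The metric of $M$ then makes $D$ a hyperbolic disc bounded by two geodesic arcs. This contradicts the Gauss–Bonnet formula. ∎

**Lemma 6.** *Assume $(*)$. If the geodesics $\alpha$ and $\beta$ do not cross, then $f_*\alpha$ and $\beta$ do not cross.*

*Proof.* Suppose that $\alpha'=f_*\alpha$ crosses $\beta$. By (F1) we may assume $f(\alpha)=\alpha'$. Lemma 5 applies to $\alpha'$ and $\beta$. Call the components of $q^{-1}(\beta)$ *walls*. Each wall is a properly embedded line, so it separates $U$.

Choose $x\in\alpha$ with $f(x)\notin\beta$, and take $W$ as in $(*)$. After a homotopy in $M$ rel endpoints, each member of $W$ meets $\beta$ at most $K$ times, for some constant $K$.

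Fix $u_0\in q^{-1}(x)$. Lift the loop that runs $n$ times around $\alpha$ to a path $\lambda_n$ from $u_0$ to a point $u_n$. The path $\Phi(\lambda_n)$ runs along a line of $q^{-1}(\alpha')$ and covers $\alpha'$ exactly $n$ times. By Lemma 5 it crosses at least $n$ distinct walls, each exactly once. Hence at least $n$ walls separate $\Phi(u_0)$ from $\Phi(u_n)$.

These two points are also joined by the path
$$\Phi(u_0)\longrightarrow u_0\xrightarrow{\ \lambda_n\ }u_n\longrightarrow\Phi(u_n),$$
whose first and last parts are given by $(*)$. Each of those parts meets at most $K$ walls. The middle part meets at most one, because $\alpha$ is disjoint from $\beta$ or equal to it. So $n\le 2K+1$ for every $n$, which is absurd. ∎

The last lemma does not involve the cover.

**Lemma 7.** *Let $f$ be a homeomorphism of $M$. Suppose that whenever geodesics $\alpha$ and $\beta$ do not cross, neither do $f_*\alpha$ and $\beta$. Then $f$ is isotopic to an isometry.*

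*Proof.* If there are no cuffs, then $M$ is a pair of pants, and (F3) and (F2) apply. So assume there are cuffs.

*Every cuff is fixed.* Let $\gamma$ be a cuff. Then $f_*\gamma$ crosses no cuff, so it is a cuff $\gamma'$. If $\gamma'\ne\gamma$, a geodesic in $Z_{\gamma'}$ crossing $\gamma'$ would cross $f_*\gamma$ but not $\gamma$. Hence $f_*\gamma=\gamma$.

*Local isometries.* Write $M=\mathbb H^2/G$. Choose a lift $\hat f$ of $f$ to $\mathbb H^2$, and put $\theta(g)=\hat fg\hat f^{-1}$ for $g\in G$. A *tile* is a component $T$ of the preimage in $\mathbb H^2$ of some $Z_\gamma$. Let $G_T$ be its stabilizer. We claim that some isometry $h_T$ of $\mathbb H^2$ satisfies
$$\theta(g)=h_T\,g\,h_T^{-1}\qquad\text{for all }g\in G_T.\tag{1}$$

Isotoping $f$, and $\hat f$ with it, does not change $\theta$. So by (F1) we may assume that $f$ preserves $\gamma$ and the cuffs bounding $Z_\gamma$. It then preserves $Z_\gamma$.

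Suppose $\gamma$ is two-sided. For a geodesic $\delta\subset Z_\gamma$, the geodesic $f_*\delta$ lies in $Z_\gamma$ and does not cross $\delta$. Hence $f_*\delta=\delta$. All boundary circles of the metric completion of $Z_\gamma$ have length $1$, so (F3) gives (1).

Suppose $\gamma$ is one-sided. Apply (F3) to the pair of pants $Z_\gamma\setminus\gamma$. This gives (1) on a corresponding subgroup $P<G_T$. The group $G_T$ is generated by $P$ and a glide reflection $g$ with $g^2\in P$. A glide reflection is determined by its square, so (1) holds for $g$ too. This proves the claim.

*The local isometries agree.* By Lemma 4(a), $h_T$ is already determined by (1) on the stabilizer of any one lifted pair of pants in $T$. Overlapping tiles share such a pair of pants, and the tiles form an open cover of the connected space $\mathbb H^2$. So all the $h_T$ equal a single isometry $h$.

For any $g\in G$, the isometry $\theta(g)hg^{-1}$ satisfies (1) for the tile $gT$, so it equals $h$. Thus $\theta(g)=hgh^{-1}$ on all of $G$. It follows that $h$ descends to an isometry of $M$. The geodesic homotopy from $\hat f$ to $h$ descends as well, and (F2) finishes the proof. ∎

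**Proof of Theorem 2.** A fibre isotopy starting at the identity covers an isotopy $(f_t)$ of $X$ preserving $B$. All its tracks over $x\in M$ are lifts of the single path $t\mapsto f_t(x)$ in $M$. So it is bounded.

Conversely, suppose $F$ is homotopic to the identity by a bounded homotopy, so that $(*)$ holds. By Lemmas 6 and 7, after a fibre isotopy of $F$ we may assume that $f|_M$ is an isometry. Then $\Phi=\mathrm{id}_U$ by Lemma 4(b), and so $F=\mathrm{id}_S$. ∎

## 5. Proof of Corollary 3

Let $F$ be fibre-preserving and homotopic to the identity, and let $\Phi$ be as in §3.4. By Theorem 2 it suffices to verify $(*)$.

Let $\Gamma$ be the group of all lifts to $U$ of deck transformations of $p$. It contains $\Pi$ as a normal subgroup and has finitely many orbits on $q^{-1}(x)$.

For $g\in\Gamma$, both $g$ and $g'=\Phi g\Phi^{-1}$ cover the identity of $X$. Since $\Phi$ commutes with $\Pi$, they induce the same automorphism of $\Pi$ by conjugation. Lemma 4(b), applied to $g^{-1}g'$, gives $g=g'$. So $\Phi$ commutes with $\Gamma$.

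Choose representatives $u_1,\dots,u_k$ of the $\Gamma$-orbits on $q^{-1}(x)$. Join $u_i$ to $\Phi(u_i)$ by a path $\omega_i$ that avoids the discrete set $q^{-1}(B)$. For every $g\in\Gamma$, the path $g\omega_i$ joins $gu_i$ to $\Phi(gu_i)$ and is a lift of $q\omega_i$. Hence $(*)$ holds with $W=\{q\omega_1,\dots,q\omega_k\}$. ∎

**Remark.** Lemma 6 uses $(*)$ only at the points $u_n$, and $u_0$ may be chosen freely in $q^{-1}(x)$. If $p^{-1}(\alpha)$ has a compact component, choose $u_0$ over it. The $u_n$ then lie in finitely many $\Pi$-orbits, so finitely many paths suffice, as in the last paragraph. Thus, under (H), the Birman–Hilden property also holds whenever the preimage of every simple closed curve in $M$ has a compact component.
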